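\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of the rooted tree alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tyomkyn~\cite{tyomkyn} proved that, up to isomorphism, a rooted tree is
mutually embeddable with either one or infinitely many rooted trees. We give a
short, self-contained proof, valid in every cardinality. The argument also
shows which of the two cases occurs for a countable tree.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

By the Cantor--Schr\"oder--Bernstein theorem, two sets that inject into each
other have the same size. The corresponding statement for trees is false, and
Bonato and Tardif~\cite{bonato} asked by how much it can fail. An
\emph{embedding} of a tree $S$ into a tree $T$ is an injective map of vertices
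that sends edges to edges; we write $S\le T$ if there is one. If
$S\le T\le S$, then $S$ and $T$ are \emph{twins}, written $S\approx T$. The
\emph{twin number} $m(T)$ counts the twins of $T$ up to isomorphism, $T$ itself
included, with all infinite values written as $\infty$. For rooted trees the
definitions are the same, except that embeddings and isomorphisms must send
root to root. We work in ZFC.

For example, let $T$ consist of a root with infinitely many paths of length $2$
attached. Attaching $n$ new leaves to the root produces a twin of $T$, and
different values of $n$ give non-isomorphic trees. Thus $m(T)=\infty$. An
infinite star, in contrast, has twin number $1$.

The \emph{tree alternative conjecture} of~\cite{bonato} asserted that $1$ and
$\infty$ are the only twin numbers of unrooted trees. It was proved there for
rayless trees, and by Laflamme, Pouzet and Sauer~\cite{lps} for trees that
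contain no subdivision of the infinite binary tree. In general it is false, by
an example of Tateno~\cite{altw}. For rooted trees, however,
Tyomkyn~\cite{tyomkyn} established the alternative without any restriction.

\begin{theorem}\label{thm:main}
If $T$ is a rooted tree, then $m(T)=1$ or $m(T)=\infty$.
\end{theorem}

The proof in~\cite{tyomkyn}, the only one we know of, rests on three facts
about the branches of $T$ at its root. No branch has a larger twin number than
$T$. If $1<m(T)<\infty$ and one branch has twin number $m(T)$, then all other
branches have twin number $1$. Finally, by a lemma quoted from~\cite{bonato},
the theorem holds for $T$ if all its branches have twin number $1$. One then
passes to a minimal counterexample, shows that its subtrees of twin number
greater than $1$ are rooted along a single ray, lists all its twins, and
constructs an isomorphism along the ray.

We keep only the first and easiest of these facts. The new point is that if
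$m(T)$ is finite, then $T$ and any twin of $T$ have equally many branches in
each $\approx$-class, \emph{whatever the twin numbers of the branches are}.
Hence the two trees can be matched level by level. The second fact, the minimal
counterexample, the ray and the list of twins all disappear, and the lemma
from~\cite{bonato} is not assumed.

The idea of turning a surplus of branches into room for adding or deleting
branches goes back to~\cite{bonato}. Our use of it is closest to that of
Bonato, Bruhn, Diestel and Spr\"ussel~\cite[proof of Lemma~5]{bbds}. In those
papers one counts branches (or components) of a given isomorphism type, having
first reduced, by raylessness, to the case that none of them has a
non-isomorphic twin. Counting $\approx$-classes makes that reduction
unnecessary.

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. In
Section~\ref{sec:countable} we read off a criterion for countable trees, and
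Section~\ref{sec:remarks} comments on the hypotheses.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

From now on all trees are rooted. For a vertex $v$ of $T$, let $T(v)$ be the
subtree formed by $v$ and its descendants, with root $v$. The \emph{branches}
of $T$ are the trees $T(v)$ for which $v$ is a child of the root. To embed $S$
into $T$ is the same as to embed the branches of $S$ into distinct branches
of~$T$.

For trees $R$, $X$ and a cardinal $\kappa$, let $R+\kappa X$ be the tree
obtained from $R$ by adding $\kappa$ copies of $X$ as new branches. Let
$c(T,X)$ be the cardinality of the set of branches of $T$ that are twins
of~$X$. If $R$ is what remains of $T$ when these branches are deleted, then,
embedding branch by branch, we have
\begin{equation}\label{eq:split}
T\approx R+c(T,X)\,Y\qquad\text{for every }Y\approx X.
\end{equation}

Our first lemma and its proof are known; see~\cite{bonato}
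and~\cite[Lemma~2]{tyomkyn}.

\begin{lemma}\label{lem:branch}
If $X$ is a branch of $T$, then $m(X)\le m(T)$.
\end{lemma}

\begin{proof}
Each $Y\approx X$ gives the twin $R+c(T,X)Y$ of $T$ in~\eqref{eq:split}. This
tree has at least one branch that is a twin of $X$, and every such branch is a
copy of $Y$. So non-isomorphic trees $Y$ give non-isomorphic twins of~$T$.
\end{proof}

The second lemma is the main step.

\begin{lemma}\label{lem:count}
If $S\approx T$ and $m(T)<\infty$, then $c(S,X)=c(T,X)$ for every tree~$X$.
\end{lemma}

\begin{proof}
Suppose not. As $m(S)=m(T)$, we may assume by symmetry that $\alpha=c(T,X)$
exceeds $\beta=c(S,X)$. Let $R$ be as in~\eqref{eq:split}, and fix embeddings
$\phi\colon T\to S$ and $\psi\colon S\to T$. Call a branch $B$ of either tree
\emph{large} if $X\le B$ and $B\not\le X$. By transitivity, a large branch can
only be embedded into a large branch.

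Each of the $\alpha$ branches of $T$ that are twins of $X$ is sent by $\phi$
either into a branch that is a twin of $X$ or into a large branch. In the
second case call it \emph{rising}, and let $\gamma$ be the number of rising
branches. Then $\beta<\alpha\le\beta+\gamma$. Hence $\gamma\ge1$, and
$\gamma=\alpha$ if $\alpha$ is infinite.

The map $\psi\circ\phi$ sends the rising and the large branches of $T$ into
distinct large branches of $T$, all of which belong to $R$. Combining it with
the identity on the branches of $R$ that are not large, we obtain
\[
R+\gamma X\le R.
\]
In particular $R+X\le R$, so by induction $R+nX\le R$ for every finite $n$.
Since $\alpha$ is finite or equal to $\gamma$, we also have
$T\approx R+\alpha X\le R$. As $T$ and all the trees $R+nX$ contain $R$, they
are twins of one another. But $c(R+nX,X)=n$, so the trees $R+nX$ are pairwise
non-isomorphic. This contradicts $m(T)<\infty$.
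\end{proof}

What remains is the standard construction of an isomorphism one level at a
time, where the $n$th \emph{level} consists of the vertices at distance $n$
from the root.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m(T)<\infty$ and $S\approx T$; we must show that $S\cong T$. By repeated
use of Lemma~\ref{lem:branch}, $m(T(v))<\infty$ for every vertex $v$ of~$T$.

We define a map $f$ that takes each level of $T$ bijectively onto the same
level of $S$ and satisfies $T(v)\approx S(f(v))$ for all $v$. Send root to
root. If $f$ is defined on level $n$ and $v$ lies in that level, then
Lemma~\ref{lem:count} shows that $T(v)$ and $S(f(v))$ have equally many
branches in each $\approx$-class. So we can let $f$ map the children $w$ of $v$
bijectively onto the children of $f(v)$ in such a way that
$T(w)\approx S(f(w))$. Doing this for every $v$ in level $n$ defines $f$ on
level $n+1$.

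The resulting map is a bijection that takes the children of each vertex onto
the children of its image. It is therefore an isomorphism.
\end{proof}

\section{Countable trees}
\label{sec:countable}

The proof shows that a tree can have a non-isomorphic twin only if the
conclusion of Lemma~\ref{lem:count} fails at one of its vertices. For countable
trees this yields an explicit criterion. Its ``if'' part is the rooted form of
an observation of Hahn, Pouzet and Woodrow~\cite[Lemma~2.3]{hpw}.

\begin{theorem}\label{thm:countable}
A countable rooted tree $T$ has $m(T)=\infty$ if and only if some vertex has
distinct children $v_1,v_2,\dotsc$, none of them a leaf, such that
$T(v_1)\le T(v_2)\le\dotsb$.
\end{theorem}

\begin{proof}
Suppose there is such a vertex. By Lemma~\ref{lem:branch} we may assume that it
is the root. Let $X$ be the one-vertex tree and let $R$ be as
in~\eqref{eq:split}. Embedding each $T(v_i)$ into $T(v_{2i})$ and fixing the
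other branches of $R$ leaves $v_1,v_3,\dotsc$ unused, so $R+\aleph_0X\le R$.
Since $c(T,X)\le\aleph_0$, the pairwise non-isomorphic trees $R+nX$ are all
twins of~$T$.

Conversely, let $m(T)=\infty$. There are a vertex $v$ and trees $S\approx T(v)$
and $X$ with $c(S,X)\ne c(T(v),X)$, since otherwise the construction in the
proof of Theorem~\ref{thm:main} would give $m(T)=1$. Take $S$ disjoint from
$T(v)$ and fix embeddings in both directions. By counting, as in
Lemma~\ref{lem:count}, one of them sends a branch $B_0\approx X$ into a large
branch $B_1$. Applying the two embeddings in turn gives branches
$B_0\le B_1\le B_2\le\dotsb$, which lie alternately in the two trees and are
all large except $B_0$. They are distinct: the embeddings act injectively on
branches, so $B_i=B_j$ with $i<j$ would give $B_0=B_{j-i}$. A large branch has
more than one vertex, so the roots of those $B_i$, $i\ge1$, that lie in $T(v)$
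are the required children of~$v$.
\end{proof}

In particular, locally finite rooted trees have twin number $1$, as was shown
in~\cite{tyomkyn}.

\section{Concluding remarks}
\label{sec:remarks}

Countability was used only for the ``if'' part of Theorem~\ref{thm:countable},
and there it cannot be dropped. Attach $\aleph_0$ paths of length $2$ and
$\aleph_1$ leaves to a root. Any twin of this tree has $\aleph_1$ branches, of
which exactly $\aleph_0$ have two vertices and the rest have one. So its twin
number is~$1$.

The root, in turn, is essential to Theorem~\ref{thm:main}. It supplies the
first pair of matched vertices and forces embeddings to respect branches.
Without it, every positive integer is the twin number of some locally finite
tree~\cite{altw}.

\end{document}
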